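\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\goh}{\mathfrak{h}}
\newcommand{\goa}{\mathfrak{a}}
\newcommand{\gob}{\mathfrak{b}}
\newcommand{\gon}{\mathfrak{n}}
\newcommand{\gos}{\mathfrak{s}}
\newcommand{\gou}{\mathfrak{u}}
\newcommand{\goR}{\mathfrak{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
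\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Eci}{\mathbb{E}^{\mathrm{ci}}_x}
\newcommand{\Enci}{\mathbb{E}^{\mathrm{nci}}_x}
\newcommand{\wR}{\widehat{R}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\codim}{codim}

\title{Spherical pairs and branching laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a symmetric pair $(G,H)$ of compact Lie groups, Paradan expressed the restriction to $H$ of an irreducible representation of $G$ as a sum of explicit induced characters, one for each $H_\C$-orbit on the flag variety. We prove that the formula holds for every algebraic subgroup with finitely many orbits, reductive or not, once the imaginary roots are defined by a degeneration of its Lie algebra. We also show that the existence of the terms of the formula characterizes these subgroups.
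\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a compact connected Lie group with complexification $\G$, and let $\F=G/T$ be its flag variety. We write $V^G_\lambda$ for the irreducible representation whose highest weight is $\lambda\in\Lambda_+$. When $H\subset G$ is a symmetric subgroup, Paradan \cite[Theorem 1.1]{Paradan} obtained a formula for $V^G_\lambda|_H$ as a sum over the finite set $H_\C\backslash\F$. Our aim is to establish such a formula whenever the set of orbits is finite.

Let $\bH\subset\G$ be an algebraic subgroup with Lie algebra $\goh$, and let $\gou$ be the Lie algebra of its unipotent radical. After a conjugation, we may and do assume that $H:=\bH\cap G$ is a maximal compact subgroup of $\bH$. The case of branching laws is $\bH=H_\C$, where $\gou=0$. The subgroup $\bH$ is \emph{spherical} if it has an open orbit on $\F$. By a theorem of Brion and Vinberg \cite{Brion86,Vinberg}, this happens if and only if $\bH\backslash\F$ is finite. Besides symmetric pairs, examples include $Sp(n)\subset SU(2n+1)$, $U(n)\subset SO(2n+1)$, $Spin(7)\subset Spin(9)$, $SU(3)\subset G_2$ (see \cite{Kramer}), and $U(n)\subset U(n)\times U(n+1)$.

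The stabilizer $G_x$ of a point $x=gT$ is a maximal torus. The map $\mu\mapsto\mu_x:=g\cdot\mu$ carries the weight lattice $\Lambda$ and the roots $\goR\supset\goR^+$ of $T$ to the weight lattice $\Lambda_x$ and the roots $\goR_x\supset\goR_x^+$ of $G_x$. We call $x$ \emph{adapted} if the abelian group $H_x=H\cap G_x$ is a maximal compact subgroup of the stabilizer $\bH_x$. Every $\bH$-orbit contains adapted points. We put $m_x=\codim_\C(\bH x)$.

As there is no involution, we need another way to sort the roots. Fix an injective homomorphism $\xi:\Lambda\to\mathbb{R}$ that is positive on $\goR^+$. It defines a total order on $\Lambda$, hence on each $\Lambda_x$. For a nonzero vector $v$ in a $G_x$-module, let $\ini(v)$ be its nonzero weight component of greatest weight. For a subspace $E$, let $\ini(E)$ be the span of the $\ini(v)$, $v\in E\setminus\{0\}$. Then
$$
\goh^x:=\ini(\goh)
$$
is a $G_x$-stable subalgebra of $\gog$, which is computed by Gaussian elimination. Let $\Psi_x\subset\goR_x$ be its set of roots.

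\begin{defi}\label{def:roots}
A root $\alpha\in\goR_x$ is \emph{compact imaginary} if both $\alpha$ and $-\alpha$ belong to $\Psi_x$, and \emph{non-compact imaginary} if neither does. We write $\Eci$ (resp. $\Enci$) for the sum of the root spaces of the positive compact (resp. non-compact) imaginary roots, and we set
$$
\delta(x)=\sum_{\substack{\alpha\in\goR_x^+\\ \alpha\notin\Psi_x,\ -\alpha\in\Psi_x}}\alpha,
\qquad\qquad
\Theta_x=\Sym(\Enci)\otimes\ext\Eci\ \in\ \wR(G_x).
$$
\end{defi}

Here $\wR(K)$ is the group of possibly infinite integral combinations of irreducible representations of $K$, and $\ext E=\sum_i(-1)^i\ext^iE$. An element $\sum_\nu c_\nu\C_\nu$ of $\wR(G_x)$ is \emph{$H_x$-admissible} if each character of $H_x$ is the restriction of only finitely many $\nu$ with $c_\nu\neq0$. It then has a restriction in $\wR(H_x)$. The induction map $\Ind_{H_x}^H:\wR(H_x)\to\wR(H)$ is defined by Frobenius reciprocity.

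Our main result is the following.

\begin{theo}\label{theo:main}
Let $\bH\subset\G$ be a spherical subgroup.
\begin{enumerate}
\item For every adapted point $x$, the element $\Theta_x$ is $H_x$-admissible.
\item For every $\lambda\in\Lambda_+$, we have in $\wR(H)$
\begin{equation}\label{eq:main}
V^G_\lambda|_H\otimes\ext\gou^*=\sum_{O\,\in\,\bH\backslash\F}Q_O(\lambda),
\end{equation}
where, for any adapted point $x\in O$,
$$
Q_O(\lambda)=(-1)^{m_x}\Ind_{H_x}^H\Big(\C_{\lambda_x+\delta(x)}\otimes\det(\Enci)\otimes\Sym(\Enci)\otimes\ext\Eci\Big).
$$
\end{enumerate}
In particular, if $\bH=H_\C$, then $V^G_\lambda|_H=\sum_OQ_O(\lambda)$.
\end{theo}

For a symmetric pair, Definition \ref{def:roots} gives back the usual imaginary roots, and (\ref{eq:main}) is Paradan's formula term by term (Section \ref{sec:symmetric}). When $\bH$ is a Borel subgroup, it is the Weyl character formula. The first point of the theorem is a real issue. In the symmetric case $\Sym(\Enci)$ is $H_x$-admissible by itself. This fails for general spherical pairs, and $\Theta_x$ is admissible only because of cancellations between its two factors.

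The next theorem gives a meaning to each term. Let $\cL_\lambda$ be the Borel--Weil line bundle, and consider the local cohomology modules
$$
I_O(\lambda)=H^{\codim O}_O(\F,\cL_\lambda),\qquad I^k(\lambda)=\bigoplus_{\codim O=k}I_O(\lambda).
$$
They form the Cousin resolution $0\to V^G_\lambda\to I^0(\lambda)\to I^1(\lambda)\to\cdots$, which we recall in Section \ref{sec:cousin}.

\begin{theo}\label{theo:terms}
Let $\bH$ be spherical, let $O$ be an orbit and let $\lambda\in\Lambda_+$. The $H$-modules $H^i(\gou,I_O(\lambda))$ have finite multiplicities, and
$$
\sum_i(-1)^iH^i(\gou,I_O(\lambda))=(-1)^{\codim O}Q_O(\lambda).
$$
Hence $Q_O(\lambda)$ depends neither on $x$ nor on $\xi$. If $\bH=H_\C$, then $(-1)^{\codim O}Q_O(\lambda)$ is a nonzero genuine representation of $H$, and for every $k\geq 0$ the element
$$
(-1)^k\Big(\sum_{\codim O\leq k}Q_O(\lambda)-V^G_\lambda|_H\Big)
$$
has nonnegative multiplicities.
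\end{theo}

The sphericity hypothesis cannot be weakened. Without it the sum in (\ref{eq:main}) is infinite, and its general term does not even exist.

\begin{theo}\label{theo:converse}
If $\bH$ is not spherical, there is a dense open $\bH$-stable subset of $\F$ at no adapted point of which $\Theta_x$ is $H_x$-admissible. Thus $\bH$ is spherical if and only if $\Theta_x$ is $H_x$-admissible for all adapted $x$.
\end{theo}

Here are two non-symmetric examples with $H=SU(2)$. We write $V_m$ for the irreducible representation of dimension $m+1$.

\medskip

{\bf Example 1}. Let $H$ be the diagonal of $G=SU(2)^3$, and let $\lambda=(a,b,c)$. There are five orbits on $(\mathbb{P}^1)^3$. On the open one, $H_x=\{\pm1\}$ and $\Psi_x=\goR^+_x$. The others contain a triple of poles, where $H_x=U(1)$, $\Eci=0$ and $\Enci\simeq\C_2$. The weight $\delta(x)$ restricts to $2$ if the three poles coincide, and vanishes otherwise. Formula (\ref{eq:main}) reads
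\begin{multline*}
V_a\otimes V_b\otimes V_c=\Ind_{\{\pm1\}}^{H}(\C_{a+b+c})\\
+\Ind_{U(1)}^{H}\Big(\big(\C_{a+b+c+4}-\C_{a+b-c+2}-\C_{a-b+c+2}-\C_{-a+b+c+2}\big)\otimes\Sym(\C_2)\Big).
\end{multline*}

{\bf Example 2}. Let $G=SU(3)$, with simple roots $\alpha,\beta$. At a point of one of the closed orbits, $\Eci=\C_\alpha$ and $\Enci=\C_\beta\oplus\C_{\alpha+\beta}$. The weights of $H_x=U(1)$ on $\Enci$ are $-1$ and $1$, so every multiplicity of $\Sym(\Enci)|_{H_x}$ is infinite. However,
\begin{equation}\label{eq:SU3}
\Theta_x=\frac{1-e^{\alpha}}{(1-e^\beta)(1-e^{\alpha+\beta})}=\frac{1}{1-e^\beta}-\frac{e^\alpha}{1-e^{\alpha+\beta}}
\end{equation}
restricts to $\sum_{k\leq0}\C_k-\sum_{k\geq2}\C_k$. We complete this example in Section \ref{sec:SU3}.

\medskip

The proof in \cite{Paradan} localizes an equivariant index on the critical set of the square of a moment map, which meets every orbit by Matsuki duality. For spherical pairs some orbits contain no critical point (Section \ref{sec:SU3}), so we proceed differently. We express the multiplicities of $I_O(\lambda)$ through the $\goh$-cohomology of a Verma module, and we degenerate $\goh$ to $\goh^x$. The degenerate complex carries an action of the whole torus $G_x$, so its Euler characteristic can be computed weight by weight. It has finite-dimensional cohomology because $\goh^x$ is again spherical. This one fact gives both the admissibility of $\Theta_x$ and the invariance of the Euler characteristic under the degeneration.

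Several ingredients are borrowed. The Cousin complex is due to Kempf \cite{Kempf}. For symmetric pairs it lifts Zuckerman's character formula, and the $H$-types of its terms are given by formulas of Blattner type, so Theorem \ref{theo:terms} is classical in that case; see \cite{Vogan}, and the recent paper of Cook \cite{Cook}. Knutson \cite{Knutson} gave a Blattner formula for smooth orbit closures, and used an auxiliary grading to deal with infinite weight multiplicities. Proposition \ref{prop:duality} is a version of the duality theorem of Hecht, Mili\v{c}i\'c, Schmid and Wolf \cite{HMSW}, extended to more general pairs by Oshima \cite{Oshima}. Limits of spherical subalgebras were studied by Brion \cite{Brion90}. The limits $\goh^x$ along arbitrary orbits are used by Kr\"otz, Kuit, Opdam and Schlichtkrull \cite{KKOS} in the study of matrix coefficients. Tchoudjem \cite{Tchoudjem} filtered the local cohomology of line bundles along Borel orbits of regular varieties by modules with computable characters, which is close in spirit to our degeneration. The use of holonomicity to get finite multiplicities for spherical pairs appears in \cite{AGM}. To our knowledge, the explicit terms $Q_O(\lambda)$ for non-symmetric spherical pairs, the admissibility of $\Theta_x$ and its converse are new.

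Section 2 reduces the problem to Lie algebra cohomology. The three theorems are proved in Section 3, and Section 4 contains examples.

\begin{center}
\bf Notations
\end{center}

\begin{itemize}
\item Bold letters denote complex algebraic groups, and gothic letters their Lie algebras. Modules over algebraic groups are rational.
\item $\B\supset T$ is the Borel subgroup whose roots are the \emph{negative} roots. Thus $\F=\G/\B$, and $n=\dim_\C\F=|\goR^+|$.
\item $\cL_\lambda=\G\times_\B\C_\lambda$. For $\lambda\in\Lambda_+$ we have $H^0(\F,\cL_\lambda)=V^G_\lambda$, and the higher cohomology vanishes.
\item The stabilizer of $x$ in $\G$ is $\B_x=\bT_x\ltimes\bN_x$, where $\bT_x=(G_x)_\C$ and $\bN_x$ is unipotent.
\item We also write $e^\nu$ for $\C_\nu$, and $(1-e^\alpha)^{-1}=\sum_{k\geq0}e^{k\alpha}$ for $\alpha>0$.
\item For an $(\goh,\bS)$-module $N$, the cohomology $H^\bullet(\goh,\bS;N)$ is that of the complex $C^\bullet(\goh,\bS;N)=\Hom_\bS(\ext^\bullet(\goh/\gos),N)$.
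\item The direct image of $\cD$-modules under a map $f$ is written $f_+$.
\end{itemize}

\section{Localization on the orbits}

\subsection{Adapted points}

In this subsection $\bH$ is arbitrary. Recall that every compact subgroup of $\bH$ is conjugate in $\bH$ to a subgroup of $H$. Recall also that the Zariski closure of a maximal compact subgroup of an algebraic group is a Levi factor.

\begin{lem}\label{lem:adapted}
Every $\bH$-orbit contains an adapted point. Let $x$ be adapted, and let $\bS=(H_x)_\C\subset\bT_x$. Then
\begin{enumerate}
\item $\bH_x=\bS\ltimes(\bH\cap\bN_x)$ and $\goh^x=\gos\oplus\bigoplus_{\alpha\in\Psi_x}\gog_\alpha$;
\item the weights of $\bS$ on $\goh\cap\gon_x$ are the restrictions of the negative roots in $\Psi_x$;
\item the weights of $\bS$ on the normal space $\gog/(\goh+\gob_x)$ are the restrictions of the positive roots not in $\Psi_x$.
\end{enumerate}
In particular $\dim\bH x=|\Psi_x\cap\goR_x^+|$.
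\end{lem}

\begin{proof}
Let $y\in\F$, and let $K$ be a maximal compact subgroup of $\bH_y$. Choose $h\in\bH$ with $hKh^{-1}\subset H$, and put $x=hy$. The compact subgroup $H_x$ of $\bH_x$ contains $hKh^{-1}$. So these two groups are equal, and $x$ is adapted.

The unipotent radical of $\bH_x$ is $\bH\cap\bN_x$, and $\bS$ is a Levi factor. Filter $\gog$ by the $\bS$-stable subspaces $\gog_{\leq\nu}$, the sums of the weight spaces of weight at most $\nu$. The graded space associated with $\goh$ is $\goh^x$. Since $\gog_{\leq0}=\gob_x$ and $\gog_{<0}=\gon_x$, its parts of negative, zero and positive weight are isomorphic as $\bS$-modules to $\goh\cap\gon_x$, $\gos$ and $\goh/(\goh\cap\gob_x)$. All the assertions follow.
\end{proof}

\subsection{The Cousin resolution}\label{sec:cousin}

From now on, and until Section \ref{sec:converse}, $\bH$ is spherical. We use the basic properties of direct images and local cohomology of $\cD$-modules \cite[\S\S1.5--1.7]{HTT}. We also use the theorem of Beilinson and Bernstein \cite{BB}, \cite[\S11.2]{HTT}: if $\lambda\in\Lambda_+$ and $\mathcal{M}$ is a quasi-coherent $\cD_\F$-module, then $\mathcal{M}\otimes\cL_\lambda$ is generated by its global sections and has no higher cohomology.

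Let $j:O\to\F$ be the inclusion of an orbit of codimension $m$. The inverse image of $O$ in $\G$ is also the inverse image of a $\B$-orbit in $\bH\backslash\G$. Orbits of $\B$ are affine varieties, so their inclusions are affine morphisms. By base change and descent, $j$ is an affine morphism. Hence the complex $j_+\cO_O=R\underline{\Gamma}_O(\cO_\F)[m]$ is a single nonzero $\cD_\F$-module, which we call $\cI_O$.

\begin{lem}\label{lem:cousin}
Let $\lambda\in\Lambda_+$. Then $I_O(\lambda)=H^0(\F,\cI_O\otimes\cL_\lambda)$ is nonzero, and there is an exact sequence of $\bH$-modules
$$
0\to V^G_\lambda\to I^0(\lambda)\to I^1(\lambda)\to\cdots\to I^n(\lambda)\to0.
$$
\end{lem}

\begin{proof}
We have $H^{m+i}_O(\F,\cL_\lambda)=H^i(\F,\cI_O\otimes\cL_\lambda)$. By the theorem of Beilinson and Bernstein, this space is nonzero exactly for $i=0$.

Let $Z_k$ be the union of the orbits of codimension at least $k$. It is closed, and each orbit of codimension $k$ is open and closed in $Z_k\setminus Z_{k+1}$. This filtration gives a spectral sequence of $\bH$-modules \cite{Kempf}
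$$
E_1^{k,i}=\bigoplus_{\codim O=k}H^{k+i}_O(\F,\cL_\lambda)\ \Longrightarrow\ H^{k+i}(\F,\cL_\lambda).
$$
It is concentrated in the row $i=0$, and we conclude with the Borel--Weil theorem.
\end{proof}

\subsection{Local model at an adapted point}

Fix an adapted point $x$. Put $O=\bH x$, $d=\dim O$ and $\bS=(H_x)_\C$. For any $\lambda\in\Lambda$, consider the $(\gog,\bT_x)$-module
$$
M_\lambda=H^n_{\{x\}}(\F,\cL_\lambda).
$$
The big cell $\mathcal{U}\simeq\C^n$ centred at $x$ has coordinates $z_\alpha$ of weight $-\alpha$, for $\alpha\in\goR^+_x$. On $\mathcal{U}$, the bundle $\cL_\lambda$ has a nowhere vanishing section $s$ of weight $\lambda_x$. The classes $\prod_\alpha z_\alpha^{-k_\alpha}s$, with all $k_\alpha\geq1$, form a basis of $M_\lambda$. Therefore
\begin{equation}\label{eq:verma}
M_\lambda=e^{\lambda_x}\prod_{\alpha\in\goR_x^+}\frac{e^\alpha}{1-e^\alpha}\qquad\text{in }\wR(G_x).
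\end{equation}

\begin{prop}\label{prop:duality}
Let $\lambda\in\Lambda_+$ and let $V$ be a finite-dimensional $\bH$-module. For all $i\in\mathbb{Z}$,
$$
\Ext^i_\bH(V,I_O(\lambda))\simeq H^{d+i}(\goh,\bS;V^*\otimes M_\lambda).
$$
\end{prop}

\begin{proof}
Let $e=\dim(\bH\cap\bN_x)$. As $\bS$ is reductive, $\widetilde O=\bH/\bS$ is a smooth affine variety, of dimension $d+e$. The projection $p:\widetilde O\to O$ is an \'etale locally trivial bundle with fibre $\C^e$. We compute $(j\circ p)_+\cO_{\widetilde O}$ in two ways.

The algebraic Poincar\'e lemma gives $p_+\cO_{\widetilde O}=\cO_O[e]$. Hence $(j\circ p)_+\cO_{\widetilde O}=\cI_O[e]$.

On the other hand, $j\circ p$ is the closed embedding of $\widetilde O$ as the graph $\Delta\subset\widetilde O\times\F$, followed by the projection $q$ onto $\F$. The graph has codimension $n$, and $q$ is an affine morphism. So $(j\circ p)_+\cO_{\widetilde O}=\cK^\bullet[d+e]$, where
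$$
\cK^\bullet=q_*\big(\Omega^\bullet_{\widetilde O}\otimes\mathcal{H}^n_\Delta(\cO_{\widetilde O\times\F})\big)
$$
is the relative de Rham complex. Its differential is $\cO_\F$-linear. Thus the only cohomology sheaf of $\cK^\bullet$ is $\cI_O$, in degree $d$. The isomorphisms used are canonical, so they commute with $\bH$.

The sheaf $\mathcal{H}^n_\Delta(\cO)$ is an increasing union of coherent sheaves on infinitesimal neighbourhoods of the affine variety $\Delta$. Hence the sheaves $\cK^i\otimes\cL_\lambda$ have no higher cohomology, and the same is true of $\cI_O\otimes\cL_\lambda$. It follows that the complex of $\bH$-modules $J^\bullet=H^0(\F,\cK^\bullet\otimes\cL_\lambda)$ is quasi-isomorphic to $I_O(\lambda)[-d]$.

To describe $J^\bullet$, consider the principal $\bS$-bundle
$$
\bH\times\F\to\widetilde O\times\F,\qquad(h,y)\mapsto(h\bS,hy).
$$
The inverse image of $\Delta$ is $\bH\times\{x\}$, and that of $q^*\cL_\lambda$ is $\cO_\bH\boxtimes\cL_\lambda$. The inverse images of the fibres of $q$ are the orbits of the action $k\cdot(h,y)=(hk^{-1},ky)$ of $\bH$. Therefore
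$$
J^\bullet=C^\bullet\big(\goh,\bS;\C[\bH]\otimes M_\lambda\big).
$$
Here $(\goh,\bS)$ acts on $\C[\bH]$ by right translations, and the $\bH$-module structure of $J^\bullet$ comes from left translations.

Each $J^i$ is induced from the reductive group $\bS$, so it is an injective $\bH$-module. Hence $\Ext^i_\bH(V,I_O(\lambda))=H^{d+i}(\Hom_\bH(V,J^\bullet))$. Since $\Hom_\bH(V,\C[\bH])=V^*$, the proposition follows.
\end{proof}

\section{Proof of the main theorem}

We keep the adapted point $x$ and the notation above.

\subsection{The limit subalgebra}

The following property of limits of spherical subalgebras is known (see \cite{Brion90}). We include a proof.

\begin{lem}\label{lem:limit}
The subalgebra $\goh^x$ is the Lie algebra of a spherical subgroup of $\G$.
\end{lem}

\begin{proof}
By Chevalley's theorem, $\bH$ is the stabilizer of a line $\C v$ in a finite-dimensional $\G$-module $E$. Let $\chi$ be the character of $\goh$ on this line. The closure $Z$ of $\G[v]$ in $\mathbb{P}(E)$ has a dense $\B$-orbit. Let $R=\bigoplus_kR_k$ be its homogeneous coordinate ring. We view $R_k$ as the space of functions $g\mapsto P(gv)$ on $\G$, with $P$ homogeneous of degree $k$. Under left translations $R_k$ is multiplicity free, because $\B$-invariant rational functions on $Z$ are constant.

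Take initial terms in $\C[\G]$ for the action of $G_x$ by \emph{right} translations, and put $R'_k=\ini(R_k)$. Left and right translations commute, so $R'_k$ is a $\G$-module isomorphic to $R_k$. Since $\ini(ff')=\ini(f)\ini(f')$, the sum $R'=\bigoplus_kR'_k$ is a graded domain.

By the theorem of Had\v{z}iev and Grosshans \cite[Appendix D]{Timashev}, the subalgebra of $R$ spanned by the $\B$-eigenvectors is finitely generated. Let $f_1,\dots,f_r$ be homogeneous $\B$-eigenvectors generating it. As the $R_k$ and $R'_k$ are multiplicity free and isomorphic, every $\B$-eigenvector of $R'_k$ is proportional to a monomial in the $\ini(f_i)$. So $R'$ is generated by the finite-dimensional $\G$-modules that the $\ini(f_i)$ generate.

Thus $Z'=\mathrm{Proj}\,R'$ is an irreducible projective $\G$-variety. We have $\dim Z'=\dim Z$, since $R$ and $R'$ have the same Hilbert function. A $\B$-invariant rational function on $Z'$ is a ratio of two $\B$-eigenvectors of the same degree and weight, so it is constant. By Rosenlicht's theorem, $Z'$ has a dense $\B$-orbit.

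The inclusion $\C(Z')\subset\C(\G)$ comes from a dominant equivariant map $g\mapsto gz$, for some $z\in Z'$. The stabilizer $\G_z$ is then spherical, and $\dim\G_z=\dim\bH=\dim\goh^x$. It remains to show that $\goh^x\subset\gog_z$.

Let $X\in\goh$ and $f\in R_k$ be nonzero, with initial terms of weights $\alpha$ and $\nu$. We have $Xf=k\chi(X)f$ for the right action. If $\alpha<0$, comparison of the components of weight $\nu$ gives $k\chi(X)=0$. Comparing the components of weight $\nu+\alpha$, we then find in all cases
$$
\ini(X)\ini(f)=\begin{cases}k\chi(X)\ini(f)&\text{if }\alpha=0,\\0&\text{if }\alpha\neq0.\end{cases}
$$
So $\ini(X)$ acts on each $R'_k$ by a scalar, and annihilates $\C(Z')$. This means that $\ini(X)\in\gog_z$.
\end{proof}

\subsection{Finiteness of the cohomology}

\begin{prop}\label{prop:finite}
Let $W$ be a finite-dimensional $(\goh^x,\bS)$-module and let $\lambda\in\Lambda$. Then $H^\bullet(\goh^x,\bS;W\otimes M_\lambda)$ is finite-dimensional.
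\end{prop}

\begin{proof}
Write $\goa=\goh^x$ and $N=W\otimes M_\lambda$. We first treat the absolute cohomology $H^\bullet(\goa;N)$.

Let $\cD$ be the Weyl algebra of differential operators on $\mathcal{U}\simeq\C^n$. Using the section $s$, the action of $\gog$ on $\cL_\lambda$ gives a Lie homomorphism from $\gog$ to the operators of order at most one. The principal symbol $\sigma(X)$ is, up to sign, the vector field defined by $X$. The $\gog$-module $M_\lambda$ is the $\cD$-module $\cD/\sum_\alpha\cD z_\alpha$.

Let $\goa$ act on $\cD$ by left multiplication, and consider the Chevalley--Eilenberg complex
$$
K^\bullet=\ext^\bullet\goa^*\otimes W\otimes\cD.
$$
It is a bounded complex of free right $\cD$-modules of finite rank, and $K^\bullet\otimes_\cD M_\lambda=C^\bullet(\goa;N)$. Filter $K^i$ by the order of operators, shifted by $i$. The associated graded complex is the tensor product of $W$ with the Koszul complex of the functions $\sigma(X)$, $X\in\goa$, on $T^*\mathcal{U}$. Its cohomology is annihilated by these functions, and $\gr H^i(K^\bullet)$ is a subquotient of it. So the characteristic variety of $H^i(K^\bullet)$ lies in the common zero set of the $\sigma(X)$.

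This zero set is the union of the conormal bundles, over $\mathcal{U}$, of the orbits of the group given by Lemma \ref{lem:limit}. There are finitely many orbits, so it has dimension $n$. Hence the modules $H^i(K^\bullet)$ are holonomic.

The spaces $\mathrm{Tor}^\cD_p(H^i(K^\bullet),M_\lambda)$ are the derived fibres at $x$ of these holonomic modules. They are finite-dimensional, because inverse images preserve holonomicity \cite[Theorem 3.2.3]{HTT}. They form the second page of a spectral sequence converging to $H^\bullet(\goa;N)$, which is therefore finite-dimensional.

To pass to relative cohomology, we use the Hochschild--Serre spectral sequence \cite{HS} of the toral subalgebra $\gos\subset\goa$:
$$
E_2^{p,q}=H^p(\goa,\bS;N)\otimes\ext^q\gos^*\ \Longrightarrow\ H^{p+q}(\goa;N)^{\bS}.
$$
The kernel of the surjection $E_2^{p,0}\to E_\infty^{p,0}$ has a finite filtration by subquotients of terms $E_2^{p',q}$ with $p'<p$. By induction on $p$, each $H^p(\goa,\bS;N)$ is finite-dimensional.
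\end{proof}

\subsection{Computation of $Q_O(\lambda)$}

For $\lambda\in\Lambda$, put
$$
A_x(\lambda)=\C_{\lambda_x+\delta(x)}\otimes\det(\Enci)\otimes\Theta_x\ \in\ \wR(G_x).
$$

\subsubsection{Step 1: the graded Euler characteristic}

We claim that
\begin{equation}\label{eq:graded}
M_\lambda\otimes\ext(\goh^x/\gos)^*=(-1)^dA_x(\lambda)\qquad\text{in }\wR(G_x).
\end{equation}
By Lemma \ref{lem:adapted}, $\ext(\goh^x/\gos)^*=\prod_{\alpha\in\Psi_x}(1-e^{-\alpha})$. Together with (\ref{eq:verma}), this shows that the left hand side is the product of $e^{\lambda_x}$ and of one factor for each $\alpha\in\goR_x^+$. That factor is given by the following table.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
 & -\alpha\in\Psi_x & -\alpha\notin\Psi_x\\ \hline
\alpha\in\Psi_x & -(1-e^\alpha) & -1\\
\alpha\notin\Psi_x & e^\alpha & e^\alpha(1-e^\alpha)^{-1}
\end{array}
$$
The number of minus signs is $|\Psi_x\cap\goR_x^+|=d$, which proves (\ref{eq:graded}).

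\subsubsection{Step 2: admissibility}

Let $W$ be a finite-dimensional $(\goh^x,\bT_x)$-module. The torus $\bT_x$ acts on the complex $C^\bullet(\goh^x,\bS;W\otimes M_\lambda)$. This complex is the direct sum of its weight subcomplexes $C^\bullet_\nu$, where $\nu$ runs over the weights that are trivial on $H_x$. Each $C^\bullet_\nu$ is finite-dimensional. By (\ref{eq:graded}),
\begin{equation}\label{eq:weight}
\chi(C^\bullet_\nu)=(-1)^d\,\big[\,W\otimes A_x(\lambda):\C_\nu\,\big],
\end{equation}
where $\chi$ is the Euler characteristic and the bracket denotes a multiplicity. By Proposition \ref{prop:finite}, all but finitely many $C^\bullet_\nu$ are acyclic.

Take $W=\C$. We see that only finitely many weights trivial on $H_x$ occur in $A_x(\lambda)$. This holds for every $\lambda\in\Lambda$, and $A_x(\lambda)$ runs through all the translates of $\Theta_x$. So $\Theta_x$ is $H_x$-admissible, which is the first point of Theorem \ref{theo:main}.

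\subsubsection{Step 3: degeneration}

\begin{prop}\label{prop:euler}
Let $V$ be a finite-dimensional $\bH$-module and let $\lambda\in\Lambda$. Then $H^\bullet(\goh,\bS;V^*\otimes M_\lambda)$ is finite-dimensional, and its Euler characteristic is
$$
(-1)^d\,\big[\,V^*|_{H_x}\otimes A_x(\lambda)|_{H_x}:\C\,\big].
$$
\end{prop}

\begin{proof}
Since $V^*$ embeds in a sum of copies of $\C[\bH]$, which is a quotient of $\C[\G]$, we can write $V^*=E_1/E_2$ with $\bH$-submodules $E_2\subset E_1$ of a finite-dimensional $\G$-module $E$.

Filter the $\bT_x$-modules $\gog$, $E$ and $M_\lambda$ by the sums of their weight spaces of weight at most $\nu$, for $\nu\in\Lambda_x$. Give $\goh$, $\goh/\gos$ and $V^*$ the induced filtrations. All these filtrations are $\bS$-stable, and they are compatible with the bracket of $\goh$ and with its actions on $V^*$ and $M_\lambda$. We have $\gr\goh=\goh^x$, $\gr(\goh/\gos)=\goh^x/\gos$ and $\gr M_\lambda=M_\lambda$. Moreover
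$$
W:=\gr V^*=\ini(E_1)/\ini(E_2)
$$
is an $(\goh^x,\bT_x)$-module, isomorphic to $V^*$ as an $\bS$-module.

The complex
$$
C^\bullet=C^\bullet(\goh,\bS;V^*\otimes M_\lambda)=\big(\ext^\bullet(\goh/\gos)^*\otimes V^*\otimes M_\lambda\big)^\bS
$$
inherits an increasing exhaustive filtration by subcomplexes $F_\nu$. Taking $\bS$-invariants is exact, so the associated graded complex is $C^\bullet(\goh^x,\bS;W\otimes M_\lambda)$. Its piece of degree $\nu$ is the complex $C^\bullet_\nu$ of Step 2.

The weights that occur lie in finitely many translates of the monoid generated by $\goR_x^+$, and $\xi$ is positive on $\goR^+$. Hence every $F_\nu$ is finite-dimensional. In particular, the filtration has only finitely many jumps below any given $\nu$.

Choose $\nu_0$ such that $C^\bullet_\nu$ is acyclic for all $\nu>\nu_0$. For $\nu>\nu_0$, the quotient $F_\nu/F_{\nu_0}$ is a finite extension of acyclic complexes, so it is acyclic. Passing to the direct limit, we see that $F_{\nu_0}\to C^\bullet$ is a quasi-isomorphism. Thus $C^\bullet$ has finite-dimensional cohomology, with Euler characteristic
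$$
\chi(F_{\nu_0})=\sum_{\nu\leq\nu_0}\chi(C^\bullet_\nu)=\sum_\nu\chi(C^\bullet_\nu).
$$
We conclude by (\ref{eq:weight}), since $W\otimes A_x(\lambda)$ is $H_x$-admissible.
\end{proof}

\subsubsection{Conclusion}

Let $\lambda\in\Lambda_+$. Let $V$ be an irreducible representation of $H$, viewed as an $\bH$-module on which the unipotent radical acts trivially. By Hochschild's theorem \cite{Hochschild}, for every $\bH$-module $N$,
$$
\Ext^i_\bH(V,N)=\Hom_H(V,H^i(\gou,N)).
$$
Propositions \ref{prop:duality} and \ref{prop:euler} show that the multiplicity of $V$ in each $H^i(\gou,I_O(\lambda))$ is finite. The two signs $(-1)^d$ cancel, and we obtain
$$
\sum_i(-1)^iH^i(\gou,I_O(\lambda))=\Ind_{H_x}^H\big(A_x(\lambda)|_{H_x}\big)=(-1)^{m_x}Q_O(\lambda).
$$
Now apply the Euler characteristic of $\gou$-cohomology to the exact sequence of Lemma \ref{lem:cousin}. Its value on $V_\lambda^G$ is $V^G_\lambda|_H\otimes\ext\gou^*$, so we get (\ref{eq:main}). This proves Theorem \ref{theo:main}.

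If $\gou=0$, then $(-1)^{m_x}Q_O(\lambda)$ is the nonzero $H$-module $I_O(\lambda)$. By exactness, the last expression in Theorem \ref{theo:terms} is the class of the image of $I^k(\lambda)\to I^{k+1}(\lambda)$. This proves Theorem \ref{theo:terms}. \qed

\begin{rem}
Put $q_\alpha=\exp(-\varepsilon\,\xi(\alpha))$, and let $\chi_V$ be the character of $V$. Admissibility shows that the multiplicity of $V$ in $Q_O(\lambda)$ is
$$
(-1)^{m_x}\lim_{\varepsilon\to0^+}\int_{H_x}\overline{\chi_V(t)}\ t^{\lambda_x+\delta(x)}\prod_{\alpha}(1-q_\alpha t^\alpha)\prod_\beta\frac{t^\beta}{1-q_\beta t^\beta}\,dt.
$$
Here $\alpha$ runs over the weights of $\Eci$, $\beta$ runs over those of $\Enci$, and $dt$ is the normalized Haar measure.
\end{rem}

\subsection{Non-spherical subgroups}\label{sec:converse}

We now prove Theorem \ref{theo:converse}. Suppose that $\bH$ is not spherical.

We apply the local structure theorem (\cite{BLV}, \cite[Theorem 4.7]{Timashev}) to $\G/\bH$. It provides a parabolic subgroup $\bP\supset\B$ with Levi factor $\bL\supset T$, a subgroup $\bL_0$ with $[\bL,\bL]\subset\bL_0\subset\bL$, and a dense open $\bP$-stable subset of $\G/\bH$ isomorphic to $(\bP/\bL_0)\times Y$, where $\bP$ acts trivially on $Y$. The group $\B$ is transitive on $\bP/\bL_0$, so $\dim Y>0$.

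At a point of this open set, the stabilizer in $\B$ is conjugate to $\B\cap\bL_0$. It acts trivially on the normal space to the $\B$-orbit, which is a nonzero tangent space of $Y$. The weights of $T_\C\cap\bL_0$ on the unipotent radical of $\B\cap\bL_0$ are roots of $\bL$. They are nontrivial on the identity component of $T_\C\cap\bL_0$, since $\bL_0\supset[\bL,\bL]$.

The correspondence $g\B\leftrightarrow g^{-1}\bH$ between $\bH$-orbits on $\F$ and $\B$-orbits on $\G/\bH$ preserves stabilizers and normal spaces. Let $x$ be an adapted point in the corresponding dense open subset of $\F$. By Lemma \ref{lem:adapted}:
\begin{itemize}
\item the positive roots not in $\Psi_x$ are trivial on $H_x$, and there is at least one;
\item the negative roots in $\Psi_x$ are nontrivial on the identity component of $H_x$.
\end{itemize}
Hence every positive root not in $\Psi_x$ is non-compact imaginary, and $\ext\Enci|_{H_x}=0$. Also $\ext\Eci|_{H_x}\neq0$, because the representation ring of a torus is a domain. If $\Theta_x$ were $H_x$-admissible, we could restrict the identity
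$$
\Theta_x\otimes\ext\Enci=\ext\Eci
$$
to $H_x$ and get a contradiction. The last assertion of Theorem \ref{theo:converse} follows from this and from Theorem \ref{theo:main}. \qed

\section{Examples}

\subsection{Symmetric pairs}\label{sec:symmetric}

Let $\theta$ be an involution of $G$, extended holomorphically to $\G$. Suppose that $(G^\theta)_0\subset H\subset G^\theta$ and $\bH=H_\C$. The terms in \cite{Paradan} are attached to points $x$ such that $G_x$ is $\theta$-stable, and every $\bH$-orbit contains one.

Such a point is adapted. Indeed, $\bH_x$ lies in $\bT_x\ltimes(\bN_x\cap\theta\bN_x)$, and both factors are $\theta$-stable. The $\theta$-fixed elements of the second factor lie in $\bH$. So $\bH\cap\bT_x=(H_x)_\C$ is a Levi factor of $\bH_x$.

Choose root vectors $X_\alpha$. The algebra $\goh$ is spanned by $\gos$, by the $\theta$-fixed $X_\alpha$, and by the $X_\alpha+\theta X_\alpha$ with $\theta\alpha\neq\alpha$. Therefore
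$$
\Psi_x=\{\alpha:\theta X_\alpha=X_\alpha\}\cup\{\alpha:\alpha>\theta\alpha\}.
$$
If $\theta\alpha\neq\alpha$, exactly one of $\pm\alpha$ lies in $\Psi_x$. So the compact and non-compact imaginary roots of Definition \ref{def:roots} are the usual ones.

The roots that contribute to $\delta(x)$ are those with $0<\alpha<\theta\alpha$. They represent the $\theta$-orbits in the set $\Sigma=\{\alpha\in\goR_x^+\cap\theta\goR_x^+:\theta\alpha\neq\alpha\}$, and $\alpha$ agrees with $\theta\alpha$ on $H_x$. Thus $\delta(x)$ restricts to the character of $H_x$ written $\frac12\sum_{\alpha\in\Sigma}\alpha$ in \cite{Paradan}, and $m_x=\frac12|\Sigma|+\dim\Enci$. We recover \cite[Theorem 1.1]{Paradan}.

\subsection{Parabolic subgroups}

Let $\bH$ be a parabolic subgroup containing $T$ and the positive root subgroups. Let $\rho$ be the half sum of the positive roots. The orbits are represented by the points $x=wT$, where $w$ has minimal length in its coset $W_Hw$ under the Weyl group of $H$. Here $H_x=T$, $\goh^x=\goh$ and $\Enci=0$. The weights of $\Eci$ are the positive roots of $H$, and we have $\delta(x)=w\rho-\rho$ and $m_x=\ell(w)$. Formula (\ref{eq:main}) becomes
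$$
V^G_\lambda|_H\otimes\ext\gou^*=\sum_w(-1)^{\ell(w)}V^H_{w(\lambda+\rho)-\rho}.
$$
This is the Euler characteristic of Kostant's theorem \cite{Kostant}. For $H=T$ it is the Weyl character formula.

\subsection{$SU(2)\subset SU(3)$}\label{sec:SU3}

Let $a=\langle\lambda,\alpha^\vee\rangle$ and $b=\langle\lambda,\beta^\vee\rangle$. The group $SL_2(\C)$ has six orbits on the flags of $\C^2\oplus\C$: an open free orbit, two orbits of codimension one with stabilizer $(\C,+)$, and three closed orbits.

The open orbit contributes the regular representation $\sum_m(m+1)V_m$. On an orbit of codimension one, $H_x$ is trivial, and $\Psi_x$ consists of two positive roots and one negative root. So $\Theta_x=(1-e^\gamma)/(1-e^{\gamma'})$ for some positive roots $\gamma,\gamma'$, and admissibility forces $\gamma=\gamma'$. Each of these two orbits contributes $-\sum_m(m+1)V_m$.

These two orbits contain no critical point of $\|\Phi\|^2$, for the moment map $\Phi$ of any $G$-invariant K\"ahler form. Indeed, at a critical point $\Phi(x)$ lies in the Lie algebra of $H_x$, which is zero here. But the stabilizer $\bH_x$ of a zero of $\Phi$ is reductive.

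On the closed orbits, we can take $x$ with $H_x=U(1)$ and $\Psi_x=\{\pm\gamma\}$, where $\gamma$ is $\alpha$, $\beta$ or $\alpha+\beta$ and restricts to $2$. For $\gamma=\alpha$, formula (\ref{eq:SU3}) gives
$$
Q_O(\lambda)=\Ind_{U(1)}^{SU(2)}\Big(\sum_{k\leq a}\C_k-\sum_{k\geq a+2}\C_k\Big)=\sum_m\min(m+1,a+1)\,V_m.
$$
For $\gamma=\beta$ we get the same expression with $b$ in place of $a$. For $\gamma=\alpha+\beta$,
$$
Q_O(\lambda)=\Ind_{U(1)}^{SU(2)}\Big(\C_{a+b+2}+2\sum_{k\geq a+b+3}\C_k\Big)=\sum_m(m-a-b-1)_+\,V_m,
$$
where $t_+=\max(t,0)$. Adding the six terms, we find that the multiplicity of $V_m$ in $V_\lambda^{SU(3)}$ is
$$
(m+1)-(m-a)_+-(m-b)_++(m-a-b-1)_+.
$$
This is the number of pairs $(i,j)$ with $0\leq i\leq a$, $0\leq j\leq b$ and $i+j=m$, in agreement with the interlacing rule.

\subsection{$Spin(7)\subset Spin(9)$}

In the previous example, $\Sym(\Enci)$ becomes admissible if $H$ is enlarged by its centralizer. For the spherical subgroup $Spin(7)\subset Spin(8)\subset Spin(9)$ given by the spin representation, the centralizer is finite and no such remedy exists.

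We can arrange that a maximal torus of $H$ lies in $T$ and that the sum $\varepsilon_1+\varepsilon_2+\varepsilon_3+\varepsilon_4$ of the positive short roots vanishes on it. The point $x=eT$ is adapted, and $H_x$ is this torus. Since $\goh^x\subset\mathfrak{so}_8(\C)$, the four roots $\varepsilon_i$ are non-compact imaginary. So the trivial character of $H_x$ has infinite multiplicity in $\Sym(\Enci)$, although $\Theta_x$ is admissible by Theorem \ref{theo:main}.

\subsection{Partial flag varieties}

One may ask for the same formula when $\bH$ only has finitely many orbits on a partial flag variety. The direct analogue is false.

By Lemma \ref{lem:adapted}, $\Theta_x$ is a product $\ext(\mathfrak{v}^*)\otimes\Sym(\mathcal{N})$. Here $\mathfrak{v}$ and $\mathcal{N}$ are the graded spaces associated with the Lie algebra of the unipotent radical of $\bH_x$ and with the normal space to the orbit. This description makes sense on any flag variety.

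Let $X$ be the endomorphism of $\C^3$ given by $e_3\mapsto e_2\mapsto e_1\mapsto0$. The group $\bH=\{1+aX+bX^2\}$ has three orbits on $\mathbb{P}^2$. At $x=[e_2]$, the group $H_x$ is trivial, $\mathfrak{v}=\C X^2$ has weight $\varepsilon_1-\varepsilon_3$, and $\mathcal{N}$ has weight $\varepsilon_3-\varepsilon_2$. The series $(1-e^{\varepsilon_3-\varepsilon_1})/(1-e^{\varepsilon_3-\varepsilon_2})$ has infinitely many terms, so it is not $H_x$-admissible. We do not know a closed formula for the contribution of an orbit in that setting.

\end{document}
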